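\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand\BC{\mathbb{C}}
\newcommand\BQ{\mathbb{Q}}
\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\bs{\backslash}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Tangential maps without \'etale homotopy theory]
{Tangential maps between dual symmetric spaces without \'etale homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Okun's theorem that a finite volume locally symmetric
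space of noncompact type has a finite cover which maps tangentially to the
compact dual, inducing Matsushima's map when the ranks are equal. The
underlying theorem of Deligne and Sullivan on flat bundles is proved along the
way. The $p$--adic inverse function theorem and the transfer take the place of
\'etale homotopy theory.
\end{abstract}

\subjclass[2020]{Primary 53C35; Secondary 55R37, 55R40, 57T15}
\keywords{Locally symmetric space, tangential map, flat bundle, congruence
subgroup, Matsushima's map}

\maketitle

\section{Introduction}

Matsushima \cite{M} used invariant differential forms to define a homomorphism
$j^*$ from the cohomology of a compact symmetric space $X_u=G_u/K$ to that of a
dual locally symmetric space $X=\Gamma\bs G/K$. Extending work of Farrell and
Jones \cite{FJ} on complex hyperbolic manifolds, Okun \cite{O} found a
geometric counterpart. He proved that if $X$ has finite volume, then some
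finite cover $X'$ of $X$ admits a tangential map $k\colon X'\to X_u$. If $G_u$
and $K$ have the same rank then $k^*=j^*$, and if moreover $X$ is compact then
$\deg k\ne0$.

The difficulty lies in one step: a flat principal bundle whose structure group
is the complexification $G_c$ has to be trivialized on a finite cover. For this
Okun quotes Deligne and Sullivan \cite{DS}. Their theorem is stated for vector
bundles, and a proof for principal $G_c$--bundles is given by Chatterji, Mislin
and Pittet \cite[Lemma 2.2]{CMP}. Both arguments identify the $\ell$--adic
completion of a Grassmannian or a classifying space with a completed \'etale
homotopy type, compare this with its analogue in characteristic $p$, and return
to ordinary homotopy theory by Sullivan's Hasse principle \cite{Sul}. All the
proofs known to us take this route; see \cite[Section 3]{IS1} and
\cite[Appendix H]{IS2} for other accounts.

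Here we prove Okun's theorem, including this step, with no \'etale homotopy or
cohomology, no varieties in characteristic $p$ and no completions of spaces.
The only substantial theorem we take from algebraic geometry is that finite
covering spaces of complex varieties are algebraic, on which the earlier proofs
also depend.

The idea is as follows. Cohomology with finite coefficients dies on finite
covers of Zariski open sets. From such covers near the identity of each $G_c^n$
we assemble a space over $BG_c$ on which the only remaining obstruction is a
finite list of integral classes. The covers have $p$--adic local sections, so a
deep congruence subgroup of $p$--power level lifts to this space. By going
deeper we can make the integral classes divisible by any given integer. But
going deeper means passing to a cover of $p$--power degree, so for integers
prime to $p$ the classes were divisible already. For suitable $p$ they have
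finite order prime to $p$, and so they vanish. Unlike \cite{DS}, this does not
give an explicit level for the cover, and Okun's theorem does not ask for one.

Several ingredients are borrowed. Congruence covers come from \cite{DS}, and
the choice of a single prime avoiding the torsion appears in \cite{CMP}.
Lemma~\ref{artin} is a special case of a result of Artin
\cite[Expos\'e XI]{SGA4}, proved by Serre's argument for good groups
\cite[I.2.6]{Se1}. Suslin \cite{Sus} applied \'etale neighborhoods of the
identity in powers of $\GL_N$ to the homology of congruence subgroups. The
$p$--adic embedding in Lemma~\ref{padic} is standard; compare \cite{Ca}. The
passage from flat bundles to symmetric spaces follows \cite{O}. Our
contribution is the proof of Theorem~\ref{flat} from these ingredients.

Section~\ref{PRE} lists the results we quote and proves two lemmas in
obstruction theory. Section~\ref{MM} describes $j^*$. The spaces over $BG_c$
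are built in Section~\ref{NI} and used in Section~\ref{CTM} to trivialize flat
bundles and construct $k$. Section~\ref{ERC} treats the equal rank case.

\section{Notation and preliminaries}\label{PRE}

Let $G$ be a real semisimple linear algebraic Lie group with maximal compact
subgroup $K$ and Cartan decomposition $\fg=\fk\oplus\fp$. Let $G_u\supset K$ be
the maximal compact subgroup of $G_c$ with Lie algebra $\fg_u=\fk\oplus i\fp$.
For a torsion-free discrete subgroup $\Gamma\subset G$ of finite covolume, we
call $X=\Gamma\bs G/K$ and $X_u=G_u/K$ \emph{dual symmetric spaces}. They carry
\emph{canonical} principal $K$--bundles $\Gamma\bs G$ and $G_u$, and
\[
TX=(\Gamma\bs G)\times_K\fp,\qquad TX_u=G_u\times_K i\fp .
\]
A map is \emph{tangential} if it is covered by a fiberwise linear isomorphism
of tangent bundles. The manifold $X$ is homotopy equivalent to a finite complex
\cite[p.~138]{BGS}.

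We assume that $G$, and hence $K$, $G_c$ and $G_u$, are connected. Nothing is
lost, since passing to identity components replaces $X$ and $X_u$ by finite
covers, and these covering maps are tangential, respect invariant forms, and
have nonzero degree whenever degree is defined.

All spaces have the homotopy type of CW complexes. Besides textbook algebraic
topology and Lie theory, we use three classical facts.

\begin{itemize}
\item[(A)] \emph{Riemann existence theorem} \cite[XII, 5.1]{SGA1}. Every finite
covering space of a smooth complex variety $W$ is an algebraic variety, finite
and \'etale over $W$. Every map of such covering spaces of $W$ is algebraic.

\item[(B)] \emph{Inverse function theorem} \cite[Part II, Chapter III]{Se2}.
Let $\BC_p$ be the completed algebraic closure of $\BQ_p$. An \'etale map of
smooth varieties over $\BC_p$ is a local homeomorphism on $\BC_p$--points in
the $p$--adic topology.

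\item[(C)] \emph{Chern--Weil theory} \cite{Bo}, \cite[Chapters 8, 9]{Du}. For a
connected compact or complex reductive group, the rational cohomology of the
classifying space is a polynomial algebra on finitely many generators of even
degree. Every characteristic class with complex coefficients is represented by
an invariant polynomial in the curvature. In particular, the rational
characteristic classes of a flat bundle over a finite complex vanish in
positive degrees.
\end{itemize}

\begin{Definition}
A map of simply connected spaces is \emph{$\pi$--finite} if the homotopy groups
of its homotopy fiber are finite and almost all zero.

Consider a family of spaces and a class of maps between them, called
refinements, which contains the identities and is closed under composition. We
say that refinements \emph{kill finite cohomology} if, for every $Z$ in the
family, every finite abelian group $A$ and every $j>0$, each class in
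$\h^j(Z,A)$ pulls back to zero under some refinement $Z'\to Z$.
\end{Definition}

\begin{Lemma}\label{lift}
Suppose that refinements kill finite cohomology and that $E\to B$ is
$\pi$--finite. Then for every map $Z\to B$ there is a refinement $Z'\to Z$ such
that $Z'\to B$ lifts to $E$ up to homotopy.
\end{Lemma}

\begin{proof}
The Moore--Postnikov tower of $E\to B$ is a finite tower of principal
fibrations with fibers $K(A_j,j)$, where $j\ge1$ and $A_j$ is finite abelian
\cite[Theorem 4.71]{Ha}. The obstruction to lifting through one stage is a
class of degree $j+1$ with coefficients in $A_j$. Kill it by a refinement,
lift, and repeat.
\end{proof}

If $L$ is a finite product of spaces $K(\BZ,n)$, then $[Z,L]$ is a product of
integral cohomology groups of $Z$. We write $[m]\colon L\to L$ for
multiplication by $m$.

\begin{Lemma}\label{model}
Let $G_c$ be a connected complex reductive group and $B$ a Postnikov section of
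$BG_c$. There are a finite product $L$ of spaces $K(\BZ,n)$ with $n\ge2$, an
integer $m\ge1$, and $\pi$--finite maps
\[
L\xrightarrow{\ s\ }B\xrightarrow{\ u\ }L\qquad\text{with}\qquad us\simeq[m].
\]
\end{Lemma}

\begin{proof}
Choose the generators in (C) to be integral. They define a rational equivalence
from $BG_c$ to a product of spaces $K(\BZ,n)$. Passing to Postnikov sections
gives $u\colon B\to L$. It is $\pi$--finite, since all the homotopy groups are
finitely generated.

Regard the maps $[m]$, $m\ge1$, as the refinements of $L$. They kill finite
cohomology. Indeed, the telescope of $[2],[3],[4],\dots$ is a product of spaces
$K(\BQ,n)$, which has no reduced homology with finite coefficients. So for
$j,b>0$ some $[m]$ annihilates the finite group $\h_j(L,\BZ/b)$, and hence its
dual $\h^j(L,\BZ/b)$. Lemma~\ref{lift}, applied to $u$ and the identity of $L$,
now gives $s$. It is $\pi$--finite because $u$ and $[m]$ are rational
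equivalences.
\end{proof}

\section{Matsushima's map and characteristic classes}\label{MM}

The spaces $\fp$ and $i\fp$ have the same complexification $\fp_c$. Evaluation
at the base point therefore identifies the complex valued invariant forms on
both $G/K$ and $X_u$ with $(\bigwedge\fp_c^*)^K$. By \'E.~Cartan's theorem
these forms are closed, and each cohomology class of $X_u$ contains exactly one
of them. Invariant forms on $G/K$ descend to $X$, and the resulting
homomorphism
\[
j^*\colon\h^*(X_u,\BC)=\bigl(\textstyle\bigwedge\fp_c^*\bigr)^K
\longrightarrow\h^*(X,\BC)
\]
is \emph{Matsushima's map}. In even degrees, the only ones that will matter, it
preserves real classes. (Identifying $\fp$ with $i\fp$ by $\xi\mapsto i\xi$
instead would multiply $j^*$ by $i^n$ in degree $n$. We use the normalization
for which the following lemma holds, as it does in \cite{O}.)

\begin{Lemma}\label{char}
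The map $j^*$ takes each real characteristic class of the canonical bundle of
$X_u$ to the same characteristic class of the canonical bundle of $X$.
\end{Lemma}

\begin{proof}
On each bundle the $\fk$--component of the Maurer--Cartan form is a connection.
The curvatures are invariant, and are given by
$(\xi,\eta)\mapsto-[\xi,\eta]$ on $\fp$ and on $i\fp$. These are restrictions
of one complex bilinear map on $\fp_c$. So an invariant polynomial, applied to
either curvature, gives the same element of $(\bigwedge\fp_c^*)^K$. Now use~(C).
\end{proof}

\section{Neighborhoods of the identity}\label{NI}

In this section $G_c\subset\GL_N(\BC)$ may be any connected complex reductive
group.

\begin{Definition}
A \emph{local cover} of a smooth connected variety $S$ at a point $x$ is a
connected finite covering space $V$ of a Zariski open neighborhood of $x$, with
a base point over $x$. A \emph{refinement} of $V$ is a pointed map $V'\to V$
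over $S$ from another local cover.
\end{Definition}

\begin{Lemma}\label{artin}
For local covers of $\BC^n$ at $0$, refinements kill finite cohomology.
\end{Lemma}

\begin{proof}
Call a connected space $W$ \emph{good} if $\varinjlim\h^j(W',A)=0$ for all
$j>0$ and all finite abelian $A$, where $W'$ runs over the covers given by the
subgroups of finite index in $\pi_1W$. It suffices to show that every Zariski
neighborhood of $0$ contains a good one. For we can then kill a class on a
local cover by restricting to the good neighborhood and passing to a further
finite cover. We use induction on $n$, the case $n=0$ being trivial.

The given neighborhood contains a set $\{f\ne0\}$, where $f$ is a squarefree
polynomial of degree $\delta\ge1$ and $f(0)\ne0$. A general line through $0$
meets $\{f=0\}$ in $\delta$ distinct points, because $t^\delta f(z/t)$ is
squarefree, so that its discriminant in $t$, like its constant term, is a
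nonzero polynomial in $z$. Take such a line as the $z_n$--axis. As a polynomial
in $z_n$, $f$ then has degree $\delta$ and constant leading coefficient, and
its discriminant $D(z_1,\dots,z_{n-1})$ is nonzero at $0$. Let
$W_0\subset\{D\ne0\}$ be a good Zariski neighborhood of $0$ in $\BC^{n-1}$. We
show that
\[
W=(W_0\times\BC)\cap\{f\ne0\}
\]
is good.

The projection $W\to W_0$ is a fiber bundle whose fiber is a plane with
$\delta$ punctures. It has a section, in which $z_n$ is $1$ plus the largest
modulus of a puncture. So $\pi_1W=F\rtimes\pi_1W_0$ with $F$ free of finite
rank. Every subgroup of finite index contains one of the form $F'\rtimes\pi'$,
where $F'$ is characteristic of finite index in $F$ and $\pi'$ has finite index
in $\pi_1W_0$. The corresponding cover of $W$ fibers over the cover $W_0'$
given by $\pi'$, and its Serre spectral sequence has two rows,
\[
\h^*(W_0',A)\qquad\text{and}\qquad\h^*(W_0',\Hom(F',A)).
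\]
Pass to the direct limit over $(F',\pi')$. The first row vanishes in positive
degrees because $W_0$ is good. The second vanishes because all homomorphisms
$F'\to A$ restrict to zero on the intersection of their kernels, which is again
characteristic of finite index.
\end{proof}

The big Bruhat cell shows that the identity of $G_c^n$ has a Zariski
neighborhood isomorphic to a Zariski open subset of an affine space. So
Lemma~\ref{artin} also holds for local covers of $G_c^n$ at the identity.

Recall that $BG_c$ is obtained by gluing the spaces $G_c^n\times\Delta^n$ along
the face maps $\partial_0,\dots,\partial_n\colon G_c^n\to G_c^{n-1}$, which
drop an outer entry or multiply two adjacent entries. We make no
identifications along degeneracies.

\begin{Definition}
A \emph{simplicial neighborhood} $V$ is a sequence of local covers $V_n$ of
$G_c^n$ at the identity, $n\ge0$, with pointed maps
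$\partial_i\colon V_n\to V_{n-1}$ which lie over the face maps and satisfy the
same identities. Gluing the spaces $V_n\times\Delta^n$ gives a space $|V|$ over
$BG_c$. A \emph{refinement} $V'\to V$ is a sequence of refinements
$V'_n\to V_n$ commuting with the $\partial_i$.
\end{Definition}

\begin{Lemma}\label{kill}
For the spaces $|V|$, refinements kill finite cohomology.
\end{Lemma}

\begin{proof}
First, any refinement $U\to V_l$ of a single term extends to a refinement
$V'\to V$ with $V'_l=U$. Each $l$--dimensional face $\tau$ of $\Delta^n$ gives
a map $\partial_\tau\colon V_n\to V_l$. Let $V'_n$ be the component of the base
point in
\[
\bigl\{(v,(u_\tau)_\tau)\ :\ v\in V_n,\ \ u_\tau\in U\text{ lies over }
\partial_\tau v\bigr\}.
\]
This is a finite cover of an intersection of finitely many Zariski
neighborhoods of the identity. The map $\partial_i$ replaces $v$ by
$\partial_iv$ and keeps those $u_\tau$ for which $\tau$ lies in the $i$th face.

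The base points span a copy of the classifying space of the trivial group in
$|V|$. It is contractible, so we may collapse it. The quotient $Q$ is filtered
by the images $Q_n$ of the $V_l\times\Delta^l$ with $l\le n$. Here $Q_0$ is a
point and $Q_n/Q_{n-1}=V_n\wedge S^n$, naturally in $V$.

Let $\alpha\in\h^j(Q,A)$ with $j>0$. If $\alpha$ vanishes on $Q_{n-1}$, then
its restriction to $Q_n$ comes from a class in $\widetilde{\h}{}^{j-n}(V_n,A)$.
This class is zero if $n\ge j$, since $V_n$ is connected. Otherwise it dies on
a refinement, by Lemma~\ref{artin} and the first paragraph. So after refining
we may assume that $\alpha$ vanishes on $Q_n$. After $j$ steps it vanishes on
$Q_j$, and then $\alpha=0$ because $\h^j(Q,Q_j;A)=0$.
\end{proof}

For a discrete group $\Lambda$, let $B_e\Lambda$ be the $e$--skeleton of
$B\Lambda$, obtained by gluing the spaces $\Lambda^n\times\Delta^n$ with
$n\le e$.

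\begin{Lemma}\label{padic}
Let $\Lambda\subset G_c$ be a finitely generated subgroup and let $e\ge0$. For
all but finitely many primes $p$ there are subgroups
$\Lambda_1\supset\Lambda_2\supset\cdots$ of finite index in $\Lambda$ with the
following properties.
\begin{enumerate}
\item Each index $[\Lambda_r:\Lambda_{r+1}]$ is a power of $p$.
\item For each simplicial neighborhood $V$ there is an $r$ such that
$B_e\Lambda_r\to BG_c$ has a lift $\sigma_V\colon B_e\Lambda_r\to|V|$.
\item For each refinement $V'\to V$, the lift $\sigma_{V'}$ lies over
$\sigma_V$ on $B_e\Lambda_r$ for all large $r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\Lambda\subset\GL_N(R)$ for a finitely generated ring $R\subset\BC$.
By Noether normalization, the elements of $R$ are integral over
$\BZ[1/b][t_1,\dots,t_l]$ for some integer $b\ge1$ and some algebraically
independent $t_i\in\BC$. Let $p\nmid b$. Send the $t_i$ to algebraically
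independent elements of the uncountable ring $\BZ_p$. This extends to an
isomorphism of fields $\BC\cong\BC_p$, as both are algebraically closed and
have the cardinality of the continuum. In this way every complex variety
acquires a second, $p$--adic, topology.

The $\BZ_p$--algebra $\mathcal O$ generated by $R$ is a finitely generated
$\BZ_p$--module. Let $\Lambda_r$ be the kernel of the map from $\Lambda$ to the
finite group $\GL_N(\mathcal O/p^r)$. The rule $1+p^rx\mapsto x$ embeds
$\Lambda_r/\Lambda_{r+1}$ in the additive group of matrices over
$\mathcal O/p$, which proves (1). Every $p$--adic neighborhood of the identity
in $G_c^n$ contains $\Lambda_r^n$ for large $r$.

By (A), the spaces $V_n$, their face maps and their refinements are algebraic.
By (B), the projection $V_n\to G_c^n$ has a $p$--adically continuous local
inverse $\sigma_n$ taking the identity to the base point. The maps
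$\partial_i\sigma_n$ and $\sigma_{n-1}\partial_i$ are $p$--adically continuous,
agree at the identity, and have the same projection to $G_c^{n-1}$. Since that
projection is locally injective, they agree near the identity. So for large $r$
we have maps of sets
\[
\sigma_n\colon\Lambda_r^n\longrightarrow V_n\qquad(n\le e)
\]
commuting with faces. As $\Lambda_r$ is given the discrete topology, these are
continuous for the ordinary topology of $V_n$, and they glue to $\sigma_V$.
This proves (2). For (3), the image of $\sigma'_n$ in $V_n$ agrees with
$\sigma_n$ near the identity, again by local injectivity.
\end{proof}

\begin{Example}
For $G_c=\BC^*$, the $M$th power maps $(\BC^*)^n\to(\BC^*)^n$ form a simplicial
neighborhood on which the first Chern class is divisible by $M$. The section
$\sigma_1$ is the binomial series for $z^{1/M}$, summed $p$--adically.
\end{Example}

\section{Flat bundles and the tangential map}\label{CTM}

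We can now prove the theorem of Deligne and Sullivan in the form we need.

\begin{Theorem}\label{flat}
Let $G_c$ be a connected complex reductive group. Every flat principal
$G_c$--bundle over a finite connected complex $Y$ becomes trivial on a finite
cover of $Y$.
\end{Theorem}

\begin{proof}
Let $d=\dim Y$ and let $B$ be the $d$th Postnikov section of $BG_c$. Take $L$,
$s$, $u$ and $m$ from Lemma~\ref{model}. Let $f\colon Y\to B$ be induced by the
classifying map. The fiber of $BG_c\to B$ is $d$--connected, so it is enough to
make $f$ null-homotopic on a finite cover.

By (C), the element $uf\in[Y,L]$ has finite order $m_0$. Put $q=mm_0$. Let
$\rho\colon\pi_1Y\to G_c$ be the holonomy, and apply Lemma~\ref{padic} to
$\Lambda=\rho(\pi_1Y)$ with $e=d+1$ and a prime $p\nmid q$. Let $Y_r$ be the
finite cover given by $\rho^{-1}(\Lambda_r)$, and $f_r$ the pullback of $f$ to
it. By cellular approximation, $\rho$ defines maps $Y_r\to B_e\Lambda_r$ which
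are compatible up to homotopy as $r$ varies.

The space $BG_c$ is itself of the form $|V|$. So by Lemmas \ref{lift} and
\ref{kill} there are a simplicial neighborhood $V$ and a map $c\colon|V|\to L$
such that $sc$ is homotopic to $|V|\to BG_c\to B$. Fix an $r$ for which
$\sigma_V$ is defined, and let $a\in[Y_r,L]$ be the composite
\[
Y_r\longrightarrow B_e\Lambda_r\xrightarrow{\ \sigma_V\ }|V|
\xrightarrow{\ c\ }L .
\]
Then $f_r\simeq sa$, so it suffices to show that $a=0$. Since $ma=usa=uf_r$, we
have $qa=0$.

Let $M$ be any power of $q$. By Lemma~\ref{kill}, the finitely many integral
classes that make up $c$ vanish modulo $M$ on some refinement $V'$ of $V$. By
Lemma~\ref{padic}(3), for large $r'\ge r$ the map $Y_{r'}\to Y_r\to|V|$ factors
through $|V'|$ up to homotopy. Thus $a$ vanishes modulo $M$ on $Y_{r'}$. The
degree of the covering $Y_{r'}\to Y_r$ is a power of $p$, hence prime to $M$.
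By the transfer, this covering is injective on cohomology with coefficients in
$\BZ/M$. So $a$ vanishes modulo $M$ already on $Y_r$. That is, $a=Ma'$ for some
$a'\in[Y_r,L]$.

The abelian group $[Y_r,L]$ is finitely generated, so we may choose $M$ to
annihilate all its elements of order dividing a power of $q$. Since
$qMa'=qa=0$, the element $a'$ is one of these. Hence $a=Ma'=0$.
\end{proof}

\begin{Theorem}[{\cite[Theorem 5.1]{O}}]\label{main}
For dual symmetric spaces $X=\Gamma\bs G/K$ and $X_u=G_u/K$, some finite cover
$X'=\Gamma'\bs G/K$ of $X$ admits a tangential map $k\colon X'\to X_u$. This
map is covered by a map of the canonical $K$--bundles.
\end{Theorem}

\begin{proof}
By Theorem~\ref{flat} there is a subgroup $\Gamma'\subset\Gamma$ of finite
index for which the flat $G_c$--bundle $\Gamma'\bs(G/K\times G_c)$ over $X'$ is
trivial. Let $\psi$ be the composite
\[
\Gamma'\bs G\longrightarrow\Gamma'\bs(G/K\times G_c)\cong X'\times G_c
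\longrightarrow G_c\longrightarrow G_u .
\]
The first arrow is induced by $g\mapsto(gK,g)$, and the last is the projection
given by the polar decomposition $G_c=\exp(i\fg_u)\,G_u$. Each map commutes
with the right action of $K$. So $\psi$ is a map of principal $K$--bundles, and
it covers a map $k\colon X'\to X_u$. The formula
$[x,\xi]\mapsto[\psi(x),i\xi]$ defines a fiberwise isomorphism $TX'\to TX_u$
over $k$.
\end{proof}

\section{The degree in the equal rank case}\label{ERC}

\begin{Theorem}[{\cite[Theorem 6.4]{O}}]\label{equal}
If $G_u$ and $K$ have the same rank, then the map $k$ of Theorem~\ref{main}
induces Matsushima's map $j^*\colon\h^*(X_u,\BR)\to\h^*(X',\BR)$.
\end{Theorem}

\begin{proof}
Since $k$ is covered by a map of canonical bundles, Lemma~\ref{char} shows that
$k^*$ and $j^*$ agree on characteristic classes. It remains to see that every
class of $X_u$ is characteristic. This is due to Borel \cite{Bo}, and we recall
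a proof.

A maximal torus $T$ of $K$ is maximal in $G_u$. The involution of $\fg_u$ which
is $1$ on $\fk$ and $-1$ on $i\fp$ fixes the Lie algebra of $T$ pointwise, so
it equals $\Ad(t)$ for some $t\in T$ \cite[Chapter IX, \S5]{He}. Thus an
element of $K$ acts as $-1$ on $\fp_c$. Hence there are no invariant forms of
odd degree, and $\h^*(X_u,\BR)$ lies in even degrees. By (C), so does
$\h^*(BG_u,\BR)$. The spectral sequence of the fibration $X_u\to BK\to BG_u$
therefore degenerates, and $\h^*(BK,\BR)\to\h^*(X_u,\BR)$ is onto. The
inclusion of the fiber classifies the canonical bundle, so we are done.
\end{proof}

\begin{Corollary}[{\cite[Corollary 6.5]{O}}]
If in addition $X$ is compact, then $\deg k\ne0$.
\end{Corollary}

\begin{proof}
By its definition, $j^*$ takes the class of the volume form of $X_u$ to a
nonzero multiple of the class of the volume form of the closed oriented
manifold $X'$. By Theorem~\ref{equal}, so does $k^*$.
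\end{proof}

\end{document}
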